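\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\L}{\mathcal{L}}
\DeclareMathOperator{\ad}{ad}
\newcommand{\step}[2]{\medskip\noindent\underline{#1 step:} \textit{#2}}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\title{Identifiability and minimax estimation of the birth-death-move process with hidden mutations from untracked frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
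\maketitle

\begin{abstract}
A birth-death-move process with mutations describes interacting particles that diffuse, appear, disappear and switch between motion regimes. A microscope records only their positions, at a fixed frame rate, without regimes and without identities. We show that these frames determine the whole process, whatever the frame rate. The setting is that of a bounded number of Langevin particles on a torus, whose regimes have distinct diffusivities. The law of the frames identifies the number of regimes, the diffusivities, the forces, and the birth, death and mutation rates as arbitrary smooth functions of the configuration. No reversibility is assumed, and localisation errors, missed detections and false detections of known distribution are allowed. For pairwise interactions and exact positions, we prove a two-sided stability estimate. It implies that the minimax rate for the birth, death and mutation functions is $T^{-s/(2s+4+d)}$, for $T$ frames in dimension $d$ and large enough smoothness $s$.
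\end{abstract}

\section{Introduction}

This paper asks what a video can reveal about a birth-death-move process with mutations (BDMM). Such a process is a random cloud of moving particles. Particles are created and removed, and each carries a label whose changes are called mutations. In cell biology the particles are proteins and the label is a regime of motion. The quantities of interest are where proteins appear, how they interact, and how fast they change regime.

Balsollier and Lavancier \cite{BL} derived the likelihood of a parametric BDMM and proved its local asymptotic normality, following the nonparametric study of the intensities in \cite{LLG} and the work of L\"ocherbach \cite{Loch} on branching diffusions. They assume that the trajectory is seen in continuous time, labels included. They leave three problems open: nonparametric estimation of the transition kernels, discrete-time observations, and unobserved mutation times. A video raises all three at once, and it does not say which point of a frame corresponds to which point of the next.

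The first question is whether such data determine the process at all. There are two obstacles. One is aliasing: different generators can have the same transition operator at a given lag \cite{Phillips,SS}. Reversibility rules this out \cite{HS}, but births, deaths and mutations have no reason to be in detailed balance. The other is that, with hidden labels, the transition operator itself is known at best up to a change of basis, which may depend on the positions of all particles.

Earlier results avoid at least one of these obstacles. The nonparametric theory at a fixed lag in \cite{GHR,Nickl,ABJN} concerns a single reversible diffusion that is fully observed. Hammer, H\"opfner and Berg \cite{HHB} reconstruct particle identities in branching diffusions as the lag tends to zero. Cheng \cite{Cheng} recovers switching intensities when the regimes are observed and the lag shrinks. Identifiability results for hidden regimes, such as \cite{GCR,BR}, concern discrete-time models and do not recover a generator. The closest work on untracked data is \cite{HSJ}, where the targets are independent, fixed in number and evolve in discrete time. Identifiability is proved there in special cases and assumed otherwise.

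We remove both obstacles for Langevin particles whose regimes have distinct diffusivities. Theorem~\ref{th:ident} states that the law of the untracked and unlabelled frames determines the generator, for every lag. Any number of jumps may occur between two frames. Theorem~\ref{th:inf} is the infinitesimal version. It shows that the Fisher information never degenerates, and it covers non-gradient drifts outside a countable set of lags. Theorem~\ref{th:minimax} gives the minimax rate for all birth, death, mutation and potential functions of a pairwise model. In this setting, the three problems of \cite{BL} are thus answered simultaneously.

The proof has three main ideas. An energy estimate shows that no combination of labels is invisible. Aliasing is then rewritten as a polynomial identity between local operators, and locality transfers this identity to the process in which particles are tracked. Positivity of the tracked kernels finally separates births from deaths. We borrow the change of basis from the realisation theory of hidden chains \cite{Gilbert}. The energy estimate combines the Dirichlet quotient of \cite{AN} with the evolving subspaces of \cite{CFT}. Commutation with the transition operator was used for identification in \cite{HS}, and the passage from stability to rates follows the strategy of \cite{GHR,Nickl}.

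Section~\ref{sec:model} defines the process and the observations. Section~\ref{sec:results} states the results and shows by two counterexamples why the main assumptions are made. Section~\ref{sec:disc} discusses their scope. The proofs are in the appendix.

\section{The BDMM process, its observation and examples}\label{sec:model}

\subsection{State space}

A particle is a pair $x=(z,m)$, with position $z$ in the torus $\Lambda=(\R/2\pi\mathbb Z)^d$ and label $m\in\M=\{1,\dots,M\}$. Let $E_n$ be the set of unordered configurations $\x=\{x_1,\dots,x_n\}$, and $E=E_0\cup\dots\cup E_N$. As in the examples of \cite{BL}, there is a maximal number $N\geq1$ of particles. We denote by $\bar E$ the corresponding space of configurations of positions.

A function on $E_n$ is a symmetric function $f(\z,\m)$ on $\Lambda^n\times\M^n$. We also view $f(\z)$ as a vector indexed by $\m\in\M^n$, and set
\[
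Sf(\z)=\sum_{\m\in\M^n}f(\z,\m).
\]
The reference measure $\mu$ is, on $E_n$, the product of the Lebesgue and counting measures divided by $n!$, and similarly on $\bar E$. We write $H^j$ for the Sobolev spaces, $\langle f,g\rangle=\int fg\,d\mu$, and $\dagger$ for transposition with respect to this pairing.

\subsection{Dynamics}

The process $(\X_t)$ has generator
\begin{equation}\label{gen}
\L f=\sum_i\big(D_{m_i}\Delta_if+b_i\cdot\nabla_if\big)+\mathcal Jf,
\end{equation}
where $\nabla_i$ and $\Delta_i$ act on $z_i$, the drifts $b_i(\x)$ are permutation equivariant, and
\begin{align*}
\mathcal Jf(\x)={}&\int_{\Lambda\times\M}\beta(\x,y)[f(\x\cup y)-f(\x)]\,dy+\sum_i\delta(\x\setminus x_i,x_i)[f(\x\setminus x_i)-f(\x)]\\
&+\sum_i\sum_{m\ne m_i}\tau_m(\x\setminus x_i,x_i)[f(\x^{i,m})-f(\x)].
\end{align*}
Here $\x^{i,m}$ is $\x$ with the label of $x_i$ replaced by $m$, and the birth term is absent on $E_N$. The birth intensity of \cite{BL} is $\int\beta(\x,y)dy$, and the birth kernel is $\beta(\x,\cdot)$ divided by this intensity. Deaths and mutations are decomposed in the same way. We use the following assumptions.

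\begin{enumerate}[leftmargin=*,label={}]
\item \textbf{(R)} The drifts and rates are $C^\infty$, with $\beta>0$, $\delta>0$ and $\tau_m\geq0$.
\item \textbf{(D)} The diffusivities are distinct, and the labels are numbered so that $0<D_1<\dots<D_M$.
\item \textbf{(G)} There is a smooth function $U$ on $E$ such that $b_i=-D_{m_i}\nabla_iU$.
\end{enumerate}

No relation is imposed between $U$ and the rates, so the process is in general not reversible. It has a unique invariant density $\pi$, which is smooth and positive (Lemma~\ref{lem:basic}). We take the process stationary.

\subsection{Observation scheme and examples}

Fix a lag $h>0$. Let $\Z_j\in\bar E$ be the unordered set of positions in $\X_{jh}$. The recorded frame $\Y_j$ is obtained from $\Z_j$, independently for each $j$, through a known \emph{camera}:
\begin{enumerate}[label=\roman*)]
\item each point is kept with probability $p_0\in(0,1]$, independently of the others;
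\item each kept point is shifted by an independent error, whose law has no vanishing Fourier coefficient (for instance a Gaussian error, or no error);
\item an independent Poisson process of false detections, with finite intensity, is added.
\end{enumerate}
The data are $\Y_1,\dots,\Y_T$.

\begin{ex}[Colocalisation]\label{ex:coloc}
The labels are split into two protein types, and mutations preserve the type. Following \cite[Section~4]{BL}, particles of the second type are born with spatial density
\[
\frac{p}{n_1(\x)}\sum_{i\text{ of type }1}g_\sigma(z-z_i)+\frac{1-p}{|\Lambda|}.
\]
Here $0<p<1$, $g_\sigma$ is a periodised Gaussian density and $n_1(\x)$ counts the particles of the first type. The density is uniform if $n_1(\x)=0$.
\end{ex}

\begin{ex}[Pairwise interactions]\label{ex:pair}
Let $N\geq2$, assume \textbf{(G)}, and for $\gamma\in\{\beta,\delta,\tau_1,\dots,\tau_M\}$ let
\[
U(\x)=\sum_iU^{m_i}(z_i)+\sum_{i<k}U^{m_im_k}(z_i-z_k),\qquad
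\gamma(\x,(z,m))=\gamma^m(z)+\sum_i\gamma^{m_im}(z-z_i).
\]
The pair functions are even. The potentials have mean zero and $U^{mm'}=U^{m'm}$. For $\gamma=\tau_{m'}$, only $m\neq m'$ occurs. The function $\beta^{m'm}$ is a nonparametric colocalisation profile.
\end{ex}

\section{Identifiability and estimation}\label{sec:results}

\subsection{Identifiability}

\begin{theorem}\label{th:ident}
Let $h>0$ be arbitrary. Consider two BDMM processes that satisfy \textbf{\upshape(R)}, \textbf{\upshape(D)} and \textbf{\upshape(G)}, observed through the same camera. If their sequences of frames $(\Y_j)$ have the same law, then they have the same $M$, $N$, diffusivities, drifts, and birth, death and mutation rates.
\end{theorem}

The frames therefore determine the law of everything that was not recorded, including the tracks and the mutation times.

For the infinitesimal version, let $\dot\L$ be the derivative of \eqref{gen} along smooth real increments of the characteristics. The corresponding derivatives of $P=e^{h\L}$ and $\pi$ are given by
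\begin{equation}\label{dots}
\dot P=\int_0^he^{t\L}\dot\L e^{(h-t)\L}dt,\qquad \L^\dagger\dot\pi=-\dot\L^\dagger\pi,\qquad\langle\dot\pi,1\rangle=0.
\end{equation}
The product rule then defines the derivative of the law of any finite number of frames. Call $h$ \emph{non-resonant} if $\lambda\mapsto e^{h\lambda}$ is one-to-one on the spectrum of $\L$. Since the spectrum is discrete, all but countably many lags are non-resonant.

\begin{theorem}\label{th:inf}
Assume \textbf{\upshape(R)}, \textbf{\upshape(D)} and one of the following:
\begin{enumerate}[label=(\roman*)]
\item \textbf{\upshape(G)} holds, $\dot\L$ comes from increments of $(D,U,\beta,\delta,\tau)$, and $h>0$ is arbitrary;
\item the drifts and their increments are arbitrary, and $h$ is non-resonant.
\end{enumerate}
If $\dot\L\ne0$, then for some $L$ the law of $(\Y_1,\dots,\Y_L)$ has a non-zero derivative in the direction $\dot\L$.
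\end{theorem}

\begin{cor}\label{cor}
Consider a $C^1$ family of models satisfying \textbf{\upshape(R)}, \textbf{\upshape(D)} and \textbf{\upshape(G)}, indexed by a compact convex set $\Theta\subset\R^\ell$. Assume that $\vartheta\mapsto\L_\vartheta$ and its differential are one-to-one. For every lag and every camera, there is $L$ such that the Fisher information of $L$ consecutive frames is non-singular on $\Theta$. Moreover, a moment estimator satisfies $\sup_\vartheta\E_\vartheta|\hat\vartheta_T-\vartheta|^2\le C/T$.
\end{cor}

\begin{proof}
By Theorem~\ref{th:inf}, each $\vartheta$ admits a bounded vector statistic $\Psi$ of finitely many frames such that $\vartheta\mapsto\E_\vartheta\Psi$ has an injective differential at that point. By Theorem~\ref{th:ident}, each pair $\vartheta\neq\vartheta'$ is separated by such a statistic. Compactness gives a single $\Psi$ with injective differential everywhere and $|\vartheta-\vartheta'|\le C|\E_\vartheta\Psi-\E_{\vartheta'}\Psi|$. The information is then non-singular by the Cram\'er--Rao inequality. The empirical mean of $\Psi$ has variance $O(1/T)$ by Lemma~\ref{lem:basic}(c), so the minimum distance estimator has the stated risk.
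\end{proof}

\subsection{Stability and minimax rates}

We now consider Example~\ref{ex:pair} with exact positions, that is $\Y_j=\Z_j$. The parameter $\vartheta$ collects the diffusivities and all the one-body and pair functions. Set
\[
\|\vartheta\|_j^2=|D|^2+\sum_{\text{potentials }\psi}\|\psi\|_{H^{j+2}(\Lambda)}^2+\sum_{\text{rate functions }\psi}\|\psi\|_{H^j(\Lambda)}^2 .
\]
Let $\Theta_s$ be the set of $\vartheta$ such that $\|\vartheta\|_s\le B$, $\tau_m\geq0$, and $\beta$, $\delta$, $D_1$ and the gaps $D_{m+1}-D_m$ are at least $1/B$. We take $B$ large enough for some model with constant functions to satisfy all these constraints strictly. Denote by $q_\vartheta^{(L)}$ the density of $(\Z_1,\dots,\Z_L)$.

\begin{theorem}\label{th:minimax}
Let $h>0$ be arbitrary. There is $s_0=s_0(d,N,M,B,h)$ such that the following holds for every integer $s\geq s_0$.
\begin{enumerate}[label=(\roman*)]
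\item There are $L$ and $C$ such that, for all $\vartheta,\vartheta'\in\Theta_s$,
\[
C^{-1}\|\vartheta-\vartheta'\|_{-2}\le\big\|q^{(L)}_\vartheta-q^{(L)}_{\vartheta'}\big\|_{L^2}\le C\|\vartheta-\vartheta'\|_{-2}.
\]
\item For $-2\le j<s$, as $T\to\infty$,
\[
\inf_{\hat\vartheta_T}\ \sup_{\vartheta\in\Theta_s}\E_\vartheta\|\hat\vartheta_T-\vartheta\|_j^2\asymp T^{-\frac{2(s-j)}{2s+4+d}},
\]
where the infimum is over all estimators based on $\Z_1,\dots,\Z_T$. The lower bound holds for each function separately, even if the other functions are known and the labels are observed.
\end{enumerate}
\end{theorem}

In $L^2$, each birth, death and mutation function is thus estimated at the rate $T^{-s/(2s+4+d)}$, and each potential at the rate $T^{-(s+2)/(2s+4+d)}$. The exponents do not depend on the number of particles, on the number of regimes or on the lag. Hiding the labels affects only the constant.

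\subsection{Examples}

\noindent\textbf{Example~\ref{ex:coloc} (continued).} Let $N\geq2$. In presence of one particle of the first type, the non-zero Fourier modes of the birth density have modulus proportional to $pe^{-\sigma^2|\xi|^2/2}$. They determine $(p,\sigma)$ with a non-singular Jacobian. Under \textbf{(D)} and \textbf{(G)}, Corollary~\ref{cor} gives $\sqrt T$-consistent estimation of $(p,\sigma)$ from raw detections, jointly with the diffusivities and the mutation rates. A regime of directed motion violates \textbf{(G)} on the torus, and is covered locally by Theorem~\ref{th:inf}(ii).

\begin{ex}[Assumption \textbf{(G)} cannot be dropped from Theorem~\ref{th:ident}]
Take translation invariant characteristics and $v\in(2\pi/h)\mathbb Z^d\setminus\{0\}$. Translating all the particles of $\X_t$ by $vt$ adds $v$ to every drift and changes no frame.
\end{ex}

\begin{ex}[Assumption \textbf{(D)} cannot be dropped]
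Take three labels with the same diffusivity, no drift, and constant $\beta$ and $\delta$. Let the mutations $m\to m+1$ and $m\to m-1$ (modulo $3$) have rates $a$ and $b$. The mutation generator is circulant, with non-zero eigenvalues $-\frac32(a+b)\pm\ii\frac{\sqrt3}2(a-b)$. Replacing $(a,b)$ by $(a+c,b-c)$, where $c=2\pi/(\sqrt3h)\le b$, leaves its exponential at time $h$ unchanged. Newborn particles have uniform labels in both models. The frames therefore have the same law, even if the labels are visible.
\end{ex}

\section{Discussion}\label{sec:disc}

For the processes considered here, a video at any fixed frame rate determines the continuous-time dynamics. Neither a tracking algorithm nor a segmentation into regimes is needed for consistent inference. The last example shows that spatial motion is essential: differences in diffusivity both reveal the labels and prevent the aliasing of their dynamics.

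The results do not cover the full generality of \cite{BL}. We assume periodic boundaries, a bounded number of particles and a constant diffusivity in each regime. The camera is known, and Theorem~\ref{th:minimax} is proved for exact positions. Its constants come from compactness arguments and are not explicit, and its estimator is not meant to be computed. Natural next steps are reflecting boundaries, global identifiability with non-gradient forces, and the dependence of the constants on $h$ and $N$.

\appendix

\section{Proof of Theorems~\ref{th:ident} and~\ref{th:inf}}\label{app:ident}

We rescale time so that $h=1$, and use freely the standard facts of Lemma~\ref{lem:basic}. By Lemma~\ref{lem:camera} we may assume that $\Y_j=\Z_j$. Since $\pi>0$, the law of a frame determines $N$. We assume \textbf{(G)} until Section~\ref{app:drift}, and treat two cases together.

\begin{itemize}
\item \emph{Case I.} Two generators $\L$ and $\L'$ give the same law to the frames. Primes refer to the second model.
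\item \emph{Case II.} We have $\L'=\L$, and the laws of $(\Z_1,\dots,\Z_L)$ have zero derivative in the direction $\dot\L$ for all $L$.
\end{itemize}

Let $\omega$ be the norm of $\mathcal J$ in $L^2(e^{-U}\mu)$, and fix an integer $j_0\geq1$ with $2\pi j_0\geq\omega+\omega'$. Define
\[
\ad X=\L'X-X\L,\qquad Q(x)=\prod_{0<|j|\le j_0}(x-2\pi\ii j),\qquad D_\m(\xi)=\sum_iD_{m_i}|\xi_i|^2 .
\]
By \textbf{(D)}, the quadratic forms $D_\m$, $\m\in\M^n$, are distinct. Let $A_0=-\sum_iD_{m_i}\Delta_i$, which has symbol $D_\m(\xi)$.

Each argument below differentiates the characteristics a number of times that is bounded in terms of $d$, $N$, $M$ and $j_0$. We write ``smooth'' and ``every $H^j$'' without counting these derivatives. In particular, the proof applies to characteristics and increments of class $C^{r_0}$, for some $r_0=r_0(d,N,M,j_0)$. This is used in Appendix~\ref{app:minimax}.

Let $\mathcal O$ be the algebra of smooth functions on $\bar E$, acting by multiplication. Let $\mathcal U$ and $\mathcal V$ be the linear spans of the functions
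\[
u=P^\dagger\phi_1P^\dagger\phi_2\cdots P^\dagger\phi_a\pi,\qquad v=P\psi_1P\psi_2\cdots P\psi_b1,\qquad a,b\geq0,\quad\phi_i,\psi_i\in\mathcal O .
\]
By the Markov property, $S(uv)$ is the density of the measure
\begin{equation}\label{words}
F\mapsto\E\Big[\prod_{i\le a}\phi_i(\Z_{-i})\;\1_F(\Z_0)\prod_{i\le b}\psi_i(\Z_i)\Big].
\end{equation}
It is therefore determined by the law of the frames. The first lemma says that the hidden labels leave a complete trace in the past and in the future frames.

\begin{lem}\label{lem:dense}
The spaces $\mathcal U$ and $\mathcal V$ are dense in every $H^j$.
\end{lem}

The second lemma removes the change of basis.

\begin{lem}\label{lem:gauge}
In Case I, $M=M'$ and $D=D'$. Set $K=\L'-\L$ in Case I and $K=\dot\L$ in Case II. Then $Q(\ad)K=0$.
\end{lem}

The third lemma restores the tracks. For $0\le k\le N$, consider functions $F(x_1,\dots,x_k;\y)$ of $k$ ordered \emph{tagged} particles and of a configuration $\y$ of at most $N-k$ other particles. Let $\L^{[k]}$ be given by \eqref{gen}, where newborn particles join $\y$ and $F$ is replaced by $0$ after the death of a tagged particle. It generates the process killed at the first such death. Define $\L'^{[k]}$ and $K^{[k]}$ in the same way.

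\begin{lem}\label{lem:tag}
Fix $0\le k\le N$ and omit the superscript $[k]$. Then $K=\sum_{0<|j|\le j_0}K_j$, where $K_j$ is a polynomial in $\L$ and $K$ such that $\ad K_j=2\pi\ii jK_j$. If $K$ is bounded from $H^a$ to $L^2$, so is each $K_j$. Moreover,
\begin{equation}\label{comm}
P'K=KP\qquad\text{and}\qquad\int_0^1e^{t\L'}Ke^{(1-t)\L}dt=0 .
\end{equation}
\end{lem}

\begin{lem}\label{lem:zero}
We have $K=0$.
\end{lem}

Theorems~\ref{th:ident} and~\ref{th:inf}(i) follow from Lemma~\ref{lem:zero}, since the characteristics can be read off the generator.

\subsection{Proof of Lemma~\ref{lem:dense}}

The operators $P^\dagger$ and $P$ map $L^2$ continuously onto dense subspaces of $H^j$. It is thus enough to prove that $\mathcal O\mathcal U$ and $\mathcal O\mathcal V$ are total in $L^2$. Let $\mathcal Y$ be one of the spaces
\[
\{g\in L^2:\langle g,\mathcal O\mathcal U\rangle=0\},\qquad\{g\in L^2:\langle e^{-U}g,\mathcal O\mathcal V\rangle=0\}.
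\]
Set $(\mathcal M,\varrho)=(\L,\pi)$ for the first and $(\mathcal M,\varrho)=(e^U\L^\dagger e^{-U},e^{-U})$ for the second. Then $\mathcal Y$ is closed, it is stable under $\mathcal O$ and $e^{\mathcal M}$, and
\begin{equation}\label{invisible}
S(\varrho g)=0\qquad\text{for all }g\in\mathcal Y .
\end{equation}
We work in $L^2(e^{-U}\mu)$, where $\mathcal M=-A+\mathcal M_0$ with $A\geq0$ self-adjoint and $\|\mathcal M_0\|=\omega$. We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm.

Suppose that $\mathcal Y\neq\{0\}$. Since $e^{\mathcal M}$ is injective, there is a largest $n$ such that some $g\in e^{\mathcal M}\mathcal Y$ does not vanish on $E_n$. This $g$ is smooth, and $n\geq1$ by \eqref{invisible}.

\step{First}{A large subspace of $\mathcal Y$ that almost commutes with $A$.}
Choose a closed cube in $\Lambda^n$, disjoint from its images under permutations, on which the vector $g(\z)$ does not vanish. For a large integer $\kappa$, split it into $\ell=\kappa^{nd}$ equal cubes and put $R=\kappa^2$. Multiply $g$ by a rescaled bump function in each small cube, and symmetrise. This gives $\ell$ orthogonal elements of $\mathcal Y$, each with Rayleigh quotient at most $CR$ for $A$. Let $\mathcal F$ be their span, and $\Pi_t$ the orthogonal projection on the $\ell$-dimensional space $e^{t\mathcal M}\mathcal F$. Set
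\[
\mathcal E(t)=\operatorname{Tr}(A\Pi_t),\qquad a(t)=\|(1-\Pi_t)A\Pi_t\|_2 .
\]
The derivative of $\Pi_t$ is the sum of $(1-\Pi_t)\mathcal M\Pi_t$ and its adjoint. Hence
\[
\mathcal E'\le-2a^2+2a\,\omega\sqrt\ell\le-a^2+\omega^2\ell,\qquad\|\Pi_t'\|_2\le\sqrt2\,\big(a+\omega\sqrt\ell\big).
\]
As $\mathcal E(0)\le C\ell R$, we get $\mathcal E(t)+\int_0^ta^2\le C\ell R$ for $t\le R+1$. There is therefore an integer $k\in[1,R]$ with $\int_k^{k+1}a^2\le C\ell$. There is then $t\in[k,k+1/R]$ with $a(t)^2\le C\ell R$. By the Cauchy--Schwarz inequality, $\|\Pi_t-\Pi_k\|_2^2\le C\ell/R$.

Let $\Gamma=(1+A/R)^{-1}$. We have $[\Gamma,\Pi_t]=-R^{-1}\Gamma[A,\Pi_t]\Gamma$ and $\|[A,\Pi_t]\|_2=\sqrt2\,a(t)$. Consequently, for $0\le i<M^n$,
\begin{equation}\label{almost}
\|[\Gamma^i,\Pi_k]\|_2^2\le C\ell/R .
\end{equation}
Since $k$ is a positive integer, the range of $\Pi_k$ lies in $e^{\mathcal M}\mathcal Y\subset\mathcal Y$.

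\step{Second}{Passage to Fourier variables.}
By \eqref{invisible}, $S\varrho\Gamma^i\Pi_k=S\varrho[\Gamma^i,\Pi_k]$. Let $\Gamma_0=(1+A_0/R)^{-1}$. The operator $A_0\varrho-\varrho A$ has order one, so
\[
\|\varrho\Gamma-\Gamma_0\varrho\|=R^{-1}\|\Gamma_0(A_0\varrho-\varrho A)\Gamma\|\le CR^{-1/2}.
\]
Let $(e)$ be an orthonormal basis of the range of $\Pi_k$, and denote by $\widehat{\varrho e}(\xi,\m)$ the Fourier coefficients of $\varrho e$. From \eqref{almost} we obtain
\begin{equation}\label{vander}
\sum_e\sum_{\xi\in\mathbb Z^{nd}}\Big|\sum_{\m\in\M^n}\big(1+D_\m(\xi)/R\big)^{-i}\,\widehat{\varrho e}(\xi,\m)\Big|^2\le C\ell/R,\qquad0\le i<M^n .
\end{equation}

\step{Third}{Counting frequencies.}
The functions $e$ vanish on $E_{n'}$ for $n'>n$. For $\xi\in\mathbb Z^{n'd}$ with $n'\le n$, set $\nu(\xi)=\sum_{e,\m}|\widehat{\varrho e}(\xi,\m)|^2$. Parseval's identity, Bessel's inequality and the bound on $\mathcal E(k)$ give
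\[
\sum\nu(\xi)\geq c\ell,\qquad\nu(\xi)\le C,\qquad\sum|\xi|^2\nu(\xi)\le C\ell R .
\]
Choose $C_1$, independent of $\kappa$, such that the frequencies with $|\xi|^2>C_1R$ carry a mass at most $c\ell/4$. The remaining frequencies with $n'<n$ are $o(\ell)$ in number, because $\ell=R^{nd/2}$.

Next consider $\xi\in\mathbb Z^{nd}$ such that $|\xi|^2\le C_1R$ and $|D_\m(\xi)-D_{\m'}(\xi)|\le\eta R$ for some $\m\ne\m'$. The zero set of a non-zero quadratic form has measure zero. For small enough fixed $\eta$ and large $\kappa$, these frequencies therefore carry a mass at most $c\ell/4$.

For all other $\xi$, the Vandermonde matrix in \eqref{vander} has an inverse bounded in terms of $C_1$ and $\eta$. Their mass is thus $O(\ell/R)$. Altogether $c\ell\le c\ell/2+o(\ell)$, a contradiction. \qed

\subsection{Proof of Lemma~\ref{lem:gauge}}

We regard the elements of $\mathcal U$ and $\mathcal V$ as formal expressions. Thus $v'$ is the same expression in the second model, and $\dot v$ is its derivative. By \eqref{words}, we have $S(uv)=S(u'v')$ in Case I and $S(\dot uv+u\dot v)=0$ in Case II.

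\step{First}{The change of basis.}
Let $\z\in\Lambda^n$ have distinct entries. By Lemma~\ref{lem:dense}, the vectors $u(\z)$ span $\mathbb C^{\M^n}$, and so do the vectors $v(\z)$. The same holds in the second model.

In Case I, it follows that $v(\z)=0$ if and only if $v'(\z)=0$. Hence there is an invertible matrix $G(\z)$ with $G(\z)v(\z)=v'(\z)$ for all $v$. In particular $M=M'$, and $G1=1$. In Case II, $v(\z)=0$ implies $\dot v(\z)=0$. Hence there is a matrix $G(\z)$ with $G(\z)v(\z)=\dot v(\z)$, and $G1=0$. In both cases $G$ is equivariant under permutations, and continuous where the positions are distinct.

\step{Second}{There is $s_1=s_1(d,N)$ such that $\|Gf\|_\infty\le C\|f\|_{H^{s_1}}$.}
The difficulty is that $G$ could be unbounded near coinciding positions. Fix $n$ and $\z\in\Lambda^n$. For each coordinate direction $c\le d$ and each $k\in\mathbb Z$, interpolate $w\mapsto w^k$ at the $n$ nodes $e^{\ii z_{1,c}},\dots,e^{\ii z_{n,c}}$ by a polynomial of degree less than $n$. The divided differences of $w^k$ are sums of $O((1+|k|)^{n-1})$ terms of modulus one. By Newton's formula, the coefficients of the polynomial are of this order, uniformly in $\z$.

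Substitute these polynomials in the Fourier series of $f$, in each of the $nd$ variables. The result is a symmetric trigonometric polynomial of bounded degree that agrees with $f$ at $\z$. Let $(F_\alpha)$ be a basis of such polynomials. For $s_1$ large enough, we have shown that
\begin{equation}\label{interp}
f(\z)=\sum_\alpha a_\alpha F_\alpha(\z),\qquad\sum_\alpha|a_\alpha|\le C_0\|f\|_{H^{s_1}},
\end{equation}
with scalars $a_\alpha$ that depend on $f$ and $\z$. Choose $v_\alpha\in\mathcal V$ with $\|F_\alpha-v_\alpha\|_{H^{s_1}}\le1/(2C_0)$. Applying \eqref{interp} to $F_\alpha-v_\alpha$ gives
\[
\max_\alpha|GF_\alpha(\z)|\le\max_\alpha|Gv_\alpha(\z)|+\tfrac12\max_\alpha|GF_\alpha(\z)| .
\]
Each $Gv_\alpha$ is $v'_\alpha$ or $\dot v_\alpha$, hence bounded. So the $GF_\alpha$ are bounded, and \eqref{interp} proves the claim.

\step{Third}{A polynomial identity.}
If $v\in\mathcal V$ then $Pv\in\mathcal V$. Thus $GP=P'G$ on $\mathcal V$ in Case I, and $GP=\dot P+PG$ on $\mathcal V$ in Case II. By density and the second step, these identities hold on all smooth functions. Put $X=\ad G$ in Case I and $X=\dot\L+\ad G$ in Case II. Duhamel's formula gives in both cases
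\begin{equation}\label{duhamel}
\int_0^1e^{t\L'}Xe^{(1-t)\L}dt=0 .
\end{equation}
Let $\lambda$ and $\lambda'$ be eigenvalues of $\L$ and $\L'$, and let $X_{\lambda'\lambda}$ be $X$ composed with the two Riesz projections. On the finite-dimensional space of maps between the two root spaces, $\ad$ has the single eigenvalue $\lambda'-\lambda$. Equation \eqref{duhamel} reads $\varphi(\ad)X_{\lambda'\lambda}=0$, where $\varphi(x)=(e^x-1)/x$.

Now $|\operatorname{Im}(\lambda'-\lambda)|\le2\pi j_0$, and $\varphi/Q$ is holomorphic without zeros near this strip. Hence $Q(\ad)X_{\lambda'\lambda}=0$. The root vectors of $\L$ and $\L'^\dagger$ are total in every $H^j$, so
\begin{equation}\label{poly}
\langle Q(\ad)X\,f,g\rangle=0\qquad\text{for all smooth }f,g .
\end{equation}

\step{Fourth}{$G=I$ in Case I and $G=0$ in Case II.}
This is clear on $E_0$. We proceed by downward induction from $E_N$. Fix $n\geq1$ and assume the claim on $E_{n+1},\dots,E_N$.

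Take a closed cube $\mathcal C\subset\Lambda^n$ that is disjoint from its permuted images, a smooth $\chi$ supported in its interior, and $\xi$ with all $\xi_i\ne0$. Let $f_R$ and $g_R$ be the symmetric functions, supported on the permuted copies of $\mathcal C$, that equal $\chi e^{\ii R\xi\cdot\z}\1_\m$ and $\chi e^{-\ii R\xi\cdot\z}\1_{\m'}$ on $\mathcal C$.

Expand $\L^af_R$ into products of differential and jump operators. If one of the $n$ oscillating positions is integrated out, repeated integration by parts shows that the term is $O(1)$ in $H^{s_1}$. The second step controls its image by $G$. Every other term is supported on the copies of $\mathcal C$ or on $E_{n+1}\cup\dots\cup E_N$, where $G$ is bounded. Only the term where all derivatives fall on the exponential has order $R^{2a}$. Therefore, uniformly,
\begin{align*}
G\L^af_R&=(-R^2D_\m(\xi))^a\,Gf_R+O(R^{2a-1}),\\
(\L'^\dagger)^bg_R&=(-R^2D'_{\m'}(\xi))^b\,g_R+O(R^{2b-1}).
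\end{align*}
Let $r=2j_0+1$. In Case II take $\m\ne\m'$. Then $Q(\ad)\dot\L$ contributes only $O(R^{2r-1})$ to \eqref{poly}, because its terms of highest order preserve the labels. In both cases, dividing \eqref{poly} by $R^{2r}$ and letting $R\to\infty$ gives
\[
\big(D_\m(\xi)-D'_{\m'}(\xi)\big)^r\int\chi^2G_{\m'\m}\,d\z=0 .
\]
Hence $G_{\m'\m}=0$ unless $D_{m_i}=D'_{m'_i}$ for all $i$. In Case I, the invertibility of $G$ and \textbf{(D)} force $D=D'$. In both cases $G$ is diagonal, and the value of $G1$ completes the induction.

Thus $X=K$, and \eqref{poly} is the statement of the lemma. \qed

\subsection{Proof of Lemma~\ref{lem:tag}}

Let $\mathcal T=Q(\ad)K$, which is a non-commutative polynomial in $\L$ and $K$. Fix $\x\in E_n$ with distinct positions. Expand $\mathcal Tf(\x)$, and group the terms according to the set $I\subset\{1,\dots,n\}$ of initial particles that no death operator has removed. Integrate by parts in the positions of newborn particles. We obtain a finite sum
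\begin{equation}\label{local}
\mathcal Tf(\x)=\sum_I\sum_{\alpha,\m,l}\int_{E_l}\Theta_{I,\alpha,\m,l}(\y)\,\partial^\alpha_{\z_I}f\big((\z_I,\m)\cup\y\big)\,\mu(d\y).
\end{equation}
Here $\m$ lists the final labels of the survivors, $\y$ is the set of surviving newborn particles, and the kernels $\Theta$ are continuous.

Since $\mathcal T=0$, all these kernels vanish. Otherwise, take $I$ minimal among the sets with a non-zero kernel, say $\Theta_{I,\alpha,\m,l}(\y_0)\ne0$. By continuity we may assume that the positions of $\y_0$ are distinct and avoid $z_1,\dots,z_n$. Take $f$ supported on configurations whose positions are close to those of $\z_I$ and $\y_0$. Then only the sets $I'\subset I$ can contribute to \eqref{local}, and by minimality only $I$ does. The derivatives of $f$ at $\z_I$, its dependence on the labels and its dependence on $\y$ can be chosen freely. This contradicts $\mathcal Tf(\x)=0$.

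The same polynomial in $\L^{[k]}$ and $K^{[k]}$ is given by \eqref{local} restricted to $I\supset\{1,\dots,k\}$. It therefore vanishes, first at distinct positions and then everywhere by continuity. So $Q(\ad)K=0$ holds for the tagged operators.

The roots of $Q$ are simple, and Lagrange interpolation gives the decomposition $K=\sum_jK_j$. From $\ad K_j=2\pi\ii jK_j$ we get $e^{t\L'}K_j=e^{2\pi\ii jt}K_je^{t\L}$, which implies \eqref{comm}. Likewise, for real $y$,
\[
e^{\ii y\L'}Ke^{-\ii y\L}=\sum_je^{-2\pi jy}K_j .
\]
If $K$ is bounded from $H^a$ to $L^2$, so is the left-hand side, by Lemma~\ref{lem:basic}(d). Taking $y=0,\dots,2j_0-1$ and inverting a Vandermonde matrix bounds each $K_j$. \qed

\subsection{Proof of Lemma~\ref{lem:zero}}

Write $\L'=\L+\epsilon K$, with $\epsilon=1$ in Case I and $\epsilon=0$ in Case II. Let $W$, $\beta_K$, $\delta_K$ and $\tau_K$ be the differences, or the increments, of $U$, $\beta$, $\delta$ and $\tau$.

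\step{First}{The diffusivities.}
We already know that $D=D'$ in Case I. In Case II, apply Lemma~\ref{lem:tag} with $k=N$. There are then no births, and all operators are matrix differential operators on $\Lambda^N$. We have $K=[\L,Y]$ with $Y=\sum_jK_j/(2\pi\ii j)$. Since $Y$ is bounded from $H^2$ to $L^2$, it has order at most two.

Conjugating by $e^{U/2}$ turns $\L$ into $-A_0+V$, for a matrix function $V$, and preserves second-order symbols. Let $y_2$ be that of $Y$. The fourth-order symbol of $[\L,Y]$ vanishes, so $y_2$ commutes with the diagonal matrix $(D_\m(\xi))_\m$. It is therefore diagonal.

Let $e=e^{\ii\xi\cdot\z}\1_\m$, with $\xi\in\mathbb Z^{Nd}$. Then $\langle[A_0,Y]e,\bar e\rangle=0$. Also $\langle[V,Y]e,\bar e\rangle=O(|\xi|)$, because $[V,y_2]$ has zero diagonal. On the other hand, $\langle Ke,\bar e\rangle=-\dot D_\m(\xi)\|e\|^2+O(|\xi|)$. Hence $\dot D=0$.

\step{Second}{The forces and the mutations.}
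Now $K$ has order one. By Lemma~\ref{lem:tag} with $k=0$, the operator $\ad K=[\L,K]+\epsilon K^2$ is bounded from $H^1$ to $L^2$. Its block from $E_n$ to $E_n$ is a matrix differential operator of order two plus a bounded operator, so its second-order symbol vanishes.

An off-diagonal entry of this symbol is $D_{\m'}(\xi)-D_\m(\xi)$ times the value of $\tau_K$ for the mutation $\m\to\m'$. Hence $\tau_K=0$. The diagonal entry is
\[
2\,\partial^2W-\epsilon(\partial W)^2,\qquad\text{where }\partial=\sum_iD_{m_i}\xi_i\cdot\nabla_i .
\]
Integrate it over $\Lambda^n$, after multiplying by $W$ if $\epsilon=0$. This gives $\partial W=0$ for all $\xi$, so the drift of $K$ vanishes.

What remains of $K$ consists of a birth term, a death term, and the multiplication by
\begin{equation}\label{defc}
c(\x)=-\int\beta_K(\x,y)\,dy-\sum_i\delta_K(\x\setminus x_i,x_i).
\end{equation}

\step{Third}{$c=0$ on $E_N$.}
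For $k=N$, the operator $K$ is the multiplication by $c$. In terms of kernels, the first identity in \eqref{comm} is $p'(\x,\x')c(\x')=c(\x)p(\x,\x')$. Both kernels are positive exactly when the labels of $\x'$ can be reached from those of $\x$ by mutations. Hence $c$ has the sign of $c(\x)$, possibly zero, at all the states accessible from $\x$. The second identity in \eqref{comm}, applied to the function $1$ and evaluated at $\x$, then gives $c(\x)=0$.

\step{Fourth}{Births and deaths.}
Let $k\le N-1$, and assume that $c(\x)$, $\beta_K(\x,\cdot)$ and $\delta_K(\x,\cdot)$ vanish whenever $\x$ has more than $k$ particles. For $k=N-1$ this is the third step. We prove that they vanish on $E_k$, which completes the proof by induction.

Use $k$ tags, and write the operators in blocks according to the number of untagged particles. The only possibly non-zero blocks of $K$ are
\[
K_{00}=c,\qquad K_{01}F(\x)=\int\beta_K(\x,y)F(\x;y)\,dy,\qquad K_{10}F(\x;y)=\delta_K(\x,y)F(\x).
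\]
The block $(1,1)$ of $P'K=KP$ is $P'_{10}K_{01}=K_{10}P_{01}$, that is,
\[
p'\big((\x;y),\x'\big)\,\beta_K(\x',y')=\delta_K(\x,y)\,p\big(\x,(\x';y')\big).
\]
Both kernels are positive if $\x$ and $\x'$ carry the same labels. So $\beta_K(\x,y)$ and $\delta_K(\x,y)$ have a common sign in $\{-,0,+\}$, which depends only on the multiset of labels of $\x$.

Suppose that this sign is non-zero for some multiset $a$, and choose $a$ with as many labels equal to $1$ as possible. Take $\x\in E_{k+1}$ with labels $a\cup\{1\}$. By \eqref{defc} and the induction hypothesis,
\[
\sum_i\delta_K(\x\setminus x_i,x_i)=0 .
\]
The terms with $m_i=1$ all have the sign attached to $a$. The others vanish, since $\x\setminus x_i$ then has more labels equal to $1$ than $a$. This is a contradiction, so $K_{01}=K_{10}=0$.

Finally, the block $(1,0)$ of $P'K=KP$ gives $P'_{10}(cF)=0$ for all $F$. Taking $F=c$ shows that $c=0$ on $E_k$. \qed

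\subsection{Proof of Theorem~\ref{th:inf}(ii)}\label{app:drift}

We first prove Lemma~\ref{lem:dense} in this setting. Define $\mathcal Y$, $\mathcal M$ and $\varrho$ as before, with $U=0$. The operator $e^{\mathcal M}$ is compact, so $\mathcal Y$ is stable under its Riesz projections at non-zero eigenvalues. By non-resonance these are the Riesz projections $\Pi_\lambda$ of $\mathcal M$, and on each root space the resolvents of $\mathcal M$ are polynomials in $e^{\mathcal M}$.

Let $\mathcal W$ be the smallest closed subspace that contains $\mathcal Y$ and is stable under these resolvents. Then $\Pi_\lambda\mathcal W\subset\mathcal Y$. The completeness theorem quoted in the proof of Lemma~\ref{lem:basic} applies to the part of $\mathcal M$ in $\mathcal W$; this is the classical spectral synthesis argument, see \cite{Markus}. Hence $\mathcal W=\mathcal Y$, and $\mathcal M$ maps smooth elements of $\mathcal Y$ into $\mathcal Y$.

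Let $g\in\mathcal Y$ be smooth. Multiply it by the symmetrisation of $\chi e^{\ii R\xi\cdot\z}$, apply $\mathcal M^a$, and use \eqref{invisible}. The leading term in $R$ gives
\[
\sum_\m D_\m(\xi)^a\varrho(\z,\m)g(\z,\m)=0\qquad\text{for all }a\geq0 .
\]
For generic $\xi$ this is an invertible Vandermonde system, so $g=0$. Thus $e^{\mathcal M}\mathcal Y=\{0\}$, and $\mathcal Y=\{0\}$.

The proof of Lemma~\ref{lem:gauge} now applies to Case II with $j_0=0$ and $Q=1$, since $\varphi(\lambda'-\lambda)\neq0$ for all eigenvalues $\lambda,\lambda'$. It gives $\dot\L=0$. \qed

\section{Proof of Theorem~\ref{th:minimax}}\label{app:minimax}

Again $h=1$. The set $\Theta_s$ is convex, and it is compact for $\|\cdot\|_{s-1}$. Continuity in $\vartheta$ refers to this norm. The integer $j_0$, and hence $r_0$, can be chosen in terms of $d,N,M,B$ and the original lag only. Fix an integer $j_1>r_0+d/2+2$, and take $s_0$ large compared with $j_1+Nd$.

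Configurations with at most two particles show that $\vartheta\mapsto\L_\vartheta$ and its differential are one-to-one. For an increment $\eta$ of $\vartheta$, write $K=\dot\L$. A function of $z_i$, or of $z_i-z_k$, has comparable Sobolev norms on $\Lambda$ and on $\Lambda^n$. For a fixed large $r$ and $-4\le j\le j_1$, we thus have
\begin{equation}\label{Kbound}
\|Kf\|_{H^j}+\|K^\dagger f\|_{H^j}\le C\|\eta\|_j\|f\|_{C^r}.
\end{equation}

\subsection{Stability}

\step{First}{The upper estimate.}
Let $\mathcal R=(1-\L)^{-1}$. Since $e^{t\L}=(1-\partial_t)e^{t\L}\mathcal R$, integration by parts gives, for $0<a\le1$,
\begin{equation}\label{ibp}
\int_0^ae^{t\L}Ke^{(1-t)\L}dt=\mathcal RKP-e^{a\L}\mathcal RKe^{(1-a)\L}+\int_0^ae^{t\L}\mathcal RKe^{(1-t)\L}(1-\L)\,dt .
\end{equation}
For $a=1/2$, the factor to the right of $K$ is smoothing in each term. By \eqref{Kbound}, the Hilbert--Schmidt norm of \eqref{ibp} is at most $C\|\eta\|_{-2}$. The integral over $[1/2,1]$ is handled by transposition. Also $\|\dot\pi\|_{H^{j+2}}\le C\|\eta\|_j$, by \eqref{dots}.

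The kernel $p$ of $P$ is bounded, and $q^{(L)}$ is a sum over labels of products of $\pi$ and $p$. We obtain
\begin{equation}\label{upper}
\|\dot p\|_{L^2}+\|\dot q^{(L)}\|_{L^2}\le C_L\|\eta\|_{-2}.
\end{equation}
Every factor in these formulas is continuous in $\vartheta$. Hence $\eta\mapsto\dot q^{(L)}$ is continuous in $\vartheta$, for the operator norm associated with \eqref{upper}. Integrating \eqref{upper} along a segment proves the upper estimate in (i).

\step{Second}{The principal part of the derivative.}
Fix $\vartheta$. Call a linear function of $\eta$ \emph{negligible} if its $H^{j+2}$ norm is at most $C\|\eta\|_{j-1}$ for all integers $-2\le j\le j_1$.

For smooth $g$, \eqref{ibp} with $a=1$ first gives $\|\dot Pg\|_{H^{j+2}}\le C\|\eta\|_j$ for $-4\le j\le j_1$. It can also be written
\[
\dot Pg=\mathcal RKPg-P\mathcal RKg+\mathcal R\dot P(1-\L)g,
\]
and the last two terms are negligible. Moreover, $\mathcal R$ differs from $\mathcal R_0=(1+A_0)^{-1}$ by an operator of order $-3$. Since $P$ is smoothing, induction on the length of $v\in\mathcal V$ shows that $\dot v-\mathcal R_0Kv$ is negligible. The same holds for $\dot u-\mathcal R_0K^\dagger u$, starting from $\dot\pi=\mathcal R^\dagger K^\dagger\pi+\mathcal R^\dagger\dot\pi$. Up to a negligible term, the derivative of $S(uv)$ is therefore
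\[
\mathcal T_{u,v}\eta=S\big(v\,\mathcal R_0K^\dagger u+u\,\mathcal R_0Kv\big).
\]
This expression makes sense for all smooth $u$ and $v$, and
\begin{equation}\label{Tbound}
\|\mathcal T_{u,v}\eta\|_{H^{j+2}}\le C\|u\|_{C^r}\|v\|_{C^r}\|\eta\|_j .
\end{equation}

\step{Third}{Ellipticity.}
For a multiset $a$ of at most two labels, let $\1_a$ be the indicator of the configurations with these labels. We examine $\mathcal T_{\1_a,\1_b}\eta$ on configurations of $\max(|a|,|b|)$ points. For one point we take its Fourier coefficient at $\xi\neq0$. For two points we take the coefficient at $(\xi,-\xi)$, which removes the one-body functions. Put $w_a(\xi)=(1+|\xi|^2\sum_{m\in a}D_m)^{-1}$.

Since the pair functions are even, direct substitution gives the following results, up to a constant factor. The function in question is a one-body function for one point and a pair function for two.
\begin{itemize}
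\item If $b$ is $a$ with one label added, we get $w_b(\xi)$ times the Fourier coefficient of the increment of the corresponding birth function.
\item If $b$ is $a$ with one label removed, we get $w_a(\xi)$ times that of the corresponding death function.
\item If $b$ is $a$ with one label changed, we get $w_a(\xi)+w_b(\xi)$ times that of the corresponding mutation function.
\item If $b=a$, we get $w_a(\xi)-1$ times that of the corresponding potential. To this are added $2w_a(\xi)$ times the coefficient of the function $c$ in \eqref{defc}, which now also includes the mutation rates, and a negligible term in $\dot D$.
\end{itemize}
This system is triangular. Its diagonal multipliers have exact order $|\xi|^{-2}$ for the rates and $1$ for the potentials. The zero Fourier modes and $\dot D$ are finite-dimensional. There is therefore a linear map $\mathcal B$, bounded from $H^{j+2}$ to the norm $\|\cdot\|_j$, such that $\mathcal B(\mathcal T_{\1_a,\1_b}\eta)_{a,b}-\eta$ has $\|\cdot\|_j$ norm at most $C\|\eta\|_{j-1}$.

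By Lemma~\ref{lem:dense}, we can approximate each $\1_a$ in $C^r$ by some $u_a\in\mathcal U$ and some $v_a\in\mathcal V$. Let $\dot H$ be the derivative of $(S(u_av_b))_{a,b}$. By \eqref{Tbound} and the second step, a close enough approximation gives, for $-2\le j\le j_1$,
\begin{equation}\label{parametrix}
\mathcal B\dot H=\eta+\mathcal N_0\eta+\mathcal N_1\eta,\qquad\|\mathcal N_0\eta\|_j\le\tfrac12\|\eta\|_j,\qquad\|\mathcal N_1\eta\|_j\le C\|\eta\|_{j-1}.
\end{equation}
By \eqref{words}, $\|\dot H\|_{L^2}\le C\|\dot q^{(L)}\|_{L^2}$ for $L$ large enough. Hence
\begin{equation}\label{elliptic}
\|\eta\|_{-2}\le C\|\dot q^{(L)}\|_{L^2}+C\|\eta\|_{-3}.
\end{equation}

\step{Fourth}{The lower estimate.}
Consider the maps $\eta\mapsto\dot q^{(L)}$ on the space where $\|\eta\|_{-2}<\infty$. Their kernels decrease with $L$. By \eqref{elliptic} and compactness of the Sobolev embedding, they are finite-dimensional for large $L$.

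If $\eta$ belongs to all of them, then $\eta=-(I+\mathcal N_0)^{-1}\mathcal N_1\eta$ by \eqref{parametrix}. Iterating gives $\|\eta\|_{j_1}<\infty$, so $\eta$ is of class $C^{r_0}$. Then $\eta=0$ by Theorem~\ref{th:inf}(i). One of the kernels is therefore trivial. For this $L$, the usual compactness argument removes the last term in \eqref{elliptic}.

By the continuity proved in the first step, each $\vartheta\in\Theta_s$ thus has a convex neighbourhood on which the lower estimate in (i) holds, for some $L$ and $C$. Each pair $\vartheta\neq\vartheta'$ is separated by some $q^{(L)}$, by Theorem~\ref{th:ident}, and so are all nearby pairs. A lower estimate for $L$ implies one for every larger $L$, by marginalisation. Compactness of $\Theta_s\times\Theta_s$ concludes the proof of (i).

\subsection{Upper bound for the risk}

Fix $L$ as in (i), write $q_\vartheta=q_\vartheta^{(L)}$, and let $\varepsilon=T^{-(s+2)/(2s+4+d)}$. By the entropy bound for Sobolev balls, $\Theta_s$ has an $\varepsilon$-net $\Theta_T$ for $\|\cdot\|_{-2}$ with
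\[
\log|\Theta_T|\le C\varepsilon^{-d/(s+2)}=CT\varepsilon^2 .
\]
Let $\mathbb P_Tg$ be the average of $g$ over the windows of $L$ consecutive frames. Define $\hat\vartheta_T$ as a minimiser of $\|q_\vartheta\|_{L^2}^2-2\mathbb P_Tq_\vartheta$ over $\Theta_T$.

If $\|g\|_\infty\le C$ and $x\geq1$, then with probability at least $1-Ce^{-x}$,
\begin{equation}\label{bern}
\mathbb P_Tg-\E g\le C\big(\|g\|_{L^2}\sqrt{x/T}+x/T\big).
\end{equation}
Indeed, split the windows into $L$ families of disjoint windows. In each family, the labelled blocks form a Markov chain whose transition density is bounded above and below. The solution $\hat g$ of the Poisson equation for $g$ then satisfies $\|\hat g-g\|_\infty\le C\|g\|_{L^2}$. Up to a bounded term, the centred sum is a martingale with bounded increments and conditional variances at most $C\|g\|_{L^2}^2$. Freedman's inequality \cite{Freedman} gives \eqref{bern}.

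Let $\vartheta$ be the true parameter and $\vartheta_1$ a nearest point of the net. By definition of $\hat\vartheta_T$,
\[
\|q_{\hat\vartheta_T}-q_\vartheta\|_{L^2}^2\le\|q_{\vartheta_1}-q_\vartheta\|_{L^2}^2+2(\mathbb P_T-\E)(q_{\hat\vartheta_T}-q_{\vartheta_1}).
\]
Apply \eqref{bern} to all points of the net, with $x=\log|\Theta_T|+t$. Using both estimates in (i), we obtain $\|\hat\vartheta_T-\vartheta\|_{-2}^2\le C(\varepsilon^2+t/T)$ with probability at least $1-Ce^{-t}$. Hence $\E_\vartheta\|\hat\vartheta_T-\vartheta\|_{-2}^2\le C\varepsilon^2$. Interpolation with $\|\hat\vartheta_T-\vartheta\|_s\le2B$ and Jensen's inequality give the upper bound in (ii).

\subsection{Lower bound for the risk}

Start from a model with constant functions that satisfies the constraints strictly. Choose one of the functions, and let $\sigma=s$ if it is a rate and $\sigma=s+2$ if it is a potential. Put $R=T^{1/(2s+4+d)}$. Let $\Xi$ contain one element of each pair $\pm\xi\in\mathbb Z^d$ with $R\le|\xi|\le2R$. Add to the chosen function the perturbation
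\[
aR^{-\sigma-d/2}\sum_{\xi\in\Xi}\iota_\xi\cos(\xi\cdot z),\qquad\iota_\xi\in\{0,1\}.
\]
For a small constant $a$, these models belong to $\Theta_s$. The Varshamov--Gilbert lemma provides $e^{cR^d}$ of them at mutual distances at least $caR^{j-s}$ for $\|\cdot\|_j$.

Since $p$ and $\pi$ are bounded above and below, \eqref{upper} bounds the Kullback--Leibler divergence between the laws of $(\X_1,\dots,\X_T)$ under any two of these models by
\[
C+CTa^2R^{-2s-4}=C+Ca^2R^d .
\]
For $a$ small enough, Fano's inequality \cite[Chapter~2]{Tsybakov} gives a risk at least $cR^{2(j-s)}$, as claimed. \qed

\section{Ancillary results}

\subsection{Basic properties of the generator}

\begin{lem}\label{lem:basic}
Assume \textbf{\upshape(R)} and that the diffusivities are positive.
\begin{enumerate}[label=(\alph*)]
\item The operator $1-\L$ is an isomorphism from $H^{j+2}$ to $H^j$, and $\L$ generates an analytic semigroup on $H^j$. For $t>0$, $e^{t\L}$ is injective, has a smooth kernel, and maps $L^2$ onto a dense subspace of every $H^j$.
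\item The spectrum of $\L$ is discrete. Its root vectors, that is its generalised eigenvectors, are smooth and total in every $H^j$.
\item The kernel of $P$ satisfies $c\le p\le C$. Hence the chain $(\X_{jh})$ is uniformly ergodic, $0$ is a simple eigenvalue of $\L$, and $\pi$ is smooth and positive.
\item Under \textbf{\upshape(G)}, $\L=-A+\mathcal J$ with $A\geq0$ self-adjoint in $L^2(e^{-U}\mu)$. The spectrum lies in the strip $|\operatorname{Im}\lambda|\le\omega$, and $(e^{\ii y\L})_{y\in\R}$ is a group of bounded operators on every $H^j$.
\end{enumerate}
Statements (a) and (b) also hold for $\L^\dagger$, and (a), (b) and (d) hold for $\L^{[k]}$. The kernel of $e^{t\L^{[k]}}$ is positive between two states if and only if their labels are connected by a sequence of jumps whose rates are not identically zero.
\end{lem}

\begin{proof}
The operator $\L+A_0$ maps $H^{j+1}$ to $H^j$. Perturbation theory shows that $\L$ generates an analytic semigroup with compact resolvent, and that the resolvent is $O(1/|\lambda|)$ at infinity on every ray other than the negative half-axis. Eigenfunctions are smooth and the semigroup is Markov, so $1$ is not an eigenvalue. Analytic semigroups are injective, with ranges dense in the domain of each power of the generator. This gives (a).

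For (b) we use the following form of Keldysh's theorem \cite[Section~XI.9]{DS}. Suppose that a densely defined operator on a Hilbert space has a resolvent in the Schatten class of order $p$. Suppose also that the resolvent is $O(1/|\lambda|)$ along finitely many rays that divide the plane into angles smaller than $\pi/p$. Then the root vectors are total. This applies to $\L$ in $L^2$, and powers of $(1-\L)^{-1}$ transfer the conclusion to $H^j$.

For (c), consider the event that all initial particles die before time $h/2$, that $n$ births occur afterwards, and that no other jump takes place. The rates are bounded, $\beta$ and $\delta$ are bounded below, and the diffusion preserves positive lower bounds on densities over bounded times. This event therefore contributes a density bounded below on $E_n$.

In (d), $A=-\sum_ie^U\nabla_i\cdot e^{-U}D_{m_i}\nabla_i$. A bounded perturbation of $-\ii A$ generates a group on $L^2$. This group commutes with $\L$, so it acts on every $H^j$.

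The same arguments apply to $\L^\dagger$ and $\L^{[k]}$. The last statement follows from the expansion of the semigroup in the number of jumps, since all its terms are non-negative and heat kernels on the torus are positive.
\end{proof}

\subsection{Inversion of the camera}

\begin{lem}\label{lem:camera}
For every $L$, the map that sends the law of $(\Z_1,\dots,\Z_L)$ to that of $(\Y_1,\dots,\Y_L)$ is one-to-one on finite signed measures on $\bar E^L$.
\end{lem}

\begin{proof}
Let $\nu$ be the intensity of false detections and $\zeta$ a localisation error. For a real trigonometric polynomial $g$,
\[
\E\Big[\prod_{y\in\Y_j}(1+g(y))\,\Big|\,\Z_j\Big]=e^{\int g\,d\nu}\prod_{z\in\Z_j}(1+\tilde g(z)),\qquad\tilde g(z)=p_0\,\E g(z+\zeta).
\]
The map $g\mapsto\tilde g$ is a bijection of the trigonometric polynomials. The functions $\z\mapsto\prod_i(1+\tilde g(z_i))$ are stable under products, include the constant $1$, and separate the points of the compact space $\bar E$. By the Stone--Weierstrass theorem, their tensor products are total in $C(\bar E^L)$. Conditional independence of the frames concludes the proof.
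\end{proof}

\end{document}
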